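\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\def\FF{\mathbb{F}}
\def\UU{\mathcal{U}}
\def\VV{\mathcal{V}}
\def\PG{\mathrm{PG}}
\def\Pf{\mathrm{Pf}}

\title{Full-rank projective tilings in small dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tiling $(U,V)$ of a vector space is projective if both tiles are closed under multiplication by scalars, and such a tiling is full-rank if each tile spans the space. Over non-binary fields, Krotov constructed full-rank aperiodic projective tilings in even dimensions $n\ge10$ and left the case $n<10$ open. We construct them for every $n\ge6$. We also prove that $\FF_q^n$ has no full-rank projective tilings if $n\le4$, for any $q$, or if $n=5$ and $q\le8$. The only case that remains open is $n=5$, $q\ge9$.

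Keywords: tilings, group factorization, full-rank tilings, perfect codes, projective geometry
\end{abstract}

\section{Introduction}

We study decompositions of $\FF_q^n$ into the direct sum of two subsets, both closed under multiplication by scalars. These projective tilings produce $1$-perfect codes, and they can be viewed as factorizations of the projective space $\PG(n-1,q)$, see~\cite{Krotov}. Our question is for which $n$ both tiles can span the space.

For prime $q$ and tiles that need not be projective, the least dimension of a full-rank tiling is known. It is $10$ for $q=2$~\cite{OV} and $6$ for $q=3$, see~\cite{OS,Krotov}. For $q\ge5$ it is $4$: examples are given in~\cite{Dinitz}, and the lower bound is R\'edei's conjecture, for which see the recent proof in~\cite{DLZ}. A binary tile containing $0$ is automatically projective. For $q\ge3$, Szab\'o~\cite{Szabo} found full-rank projective tilings in even dimensions $n\ge12$. Krotov~\cite[Theorems~1 and~2]{Krotov} constructed full-rank aperiodic tilings with one projective tile for even $n\ge6$, and with two projective tiles for even $n\ge10$. He asked whether two projective tiles are possible for $n<10$, and which tile sizes occur. We are not aware of later progress on these questions.

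Section~\ref{s:def} contains the definitions. In Section~\ref{s:constr}, we construct full-rank aperiodic projective tilings of $\FF^n$ for every $n\ge6$ and every field $\FF$ with $|\FF|>2$ (Theorem~\ref{th:main}). This strengthens both of Krotov's theorems. We also find all sizes of full-rank projective tilings in which both tiles have at least $q^3$ elements.

In Section~\ref{s:four}, we prove that $\FF_q^4$ has no full-rank projective tiling for any prime power $q$ (Theorem~\ref{th:four}), in contrast to the non-projective case. So, for every $q\ge3$, the least possible dimension is $5$ or $6$.

In Section~\ref{s:codes}, we turn to codes and use published classifications of MDS codes to exclude dimension $5$ for $q\le8$ (Theorem~\ref{th:five}). Hence the bound $n\ge6$ is sharp for $q=3,4,5,7,8$. We do not settle dimension $5$ for $q\ge9$.

\section{Preliminaries}\label{s:def}

Let $S$ be a vector space of dimension $n\ge1$ over a field $\FF$. A pair $(U,V)$ of subsets, the \emph{tiles}, is a \emph{tiling} of $S$ if the map $(u,v)\mapsto u+v$ is a bijection $U\times V\to S$. Its injectivity is equivalent to
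\begin{equation}\label{e:diff}
(U-U)\cap(V-V)=\{0\}.
\end{equation}
A set $U$ is \emph{projective} if $\FF\cdot U=U$, and \emph{full-rank} if its affine span is $S$. For a projective set, the affine span equals the linear span $\langle U\rangle$. A \emph{period} of $U$ is a vector $t$ with $U+t=U$, and $U$ is \emph{aperiodic} if it has no nonzero periods. A tiling is called projective, full-rank, or aperiodic if both tiles are. For projective sets $U$, $V$, we write $\UU$, $\VV$ for the corresponding sets of points of the projective space.

Let $(U,V)$ be a projective tiling of $\FF_q^n$, where $q$ is a power of a prime $p$. The size of each tile is a power of $p$ congruent to $1$ modulo $q-1$, hence a power of $q$. It follows that a full-rank projective tiling has
\begin{equation}\label{e:size}
|U|=q^a,\qquad |V|=q^b,\qquad a,b\ge2,\qquad n=a+b\ge4 .
\end{equation}

\section{Constructing full-rank projective tilings}\label{s:constr}

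As in~\cite{Krotov}, which develops an idea of Szab\'o, we arrange the coordinates in a cycle. For $n=6$, our tile $U$ is essentially the one in~\cite[Theorem~1]{Krotov}. The new observation is that the second tile can have the same shape if the cycle is odd. Instead of switching, we use a fixed-point argument; a similar unique-fixed-point criterion for cyclic dependences appears, in another context, in~\cite{BW}.

Put $\chi(x)=0$ if $x=0$, and $\chi(x)=1$ otherwise. Indices $i$ are taken modulo~$3$.

\begin{lemma}\label{l:cycle}
For $i=1,2,3$, let $U_i^0,U_i^1,V_i^0,V_i^1$ be subspaces of a space $S_i$ such that $S_i=U_i^\delta\oplus V_i^\varepsilon$ for all $\delta,\varepsilon\in\{0,1\}$. Then
$$
U=\{(u_1,u_2,u_3):\ u_i\in U_i^{\chi(u_{i-1})}\},\qquad
V=\{(v_1,v_2,v_3):\ v_i\in V_i^{\chi(v_{i-1})}\}
$$
form a projective tiling of $S_1\times S_2\times S_3$.
\end{lemma}

\begin{proof}
Both sets are clearly projective. Fix $s=(s_1,s_2,s_3)$. Given $\delta,\varepsilon$, write $s_i=u+v$ with $u\in U_i^\delta$, $v\in V_i^\varepsilon$, and put $f_i(\delta,\varepsilon)=(\chi(u),\chi(v))$. The representations of $s$ in $U+V$ correspond bijectively to the solutions $\sigma_1,\sigma_2,\sigma_3\in\{0,1\}^2$ of
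\begin{equation}\label{e:fix}
\sigma_i=f_i(\sigma_{i-1}),\qquad i=1,2,3.
\end{equation}
This system has exactly one solution if some $f_i$ or some $f_{i+1}\circ f_i$ is constant.

If $s_i=0$, then $f_i$ is constant. So let all $s_i$ be nonzero. We have $u=0$ if and only if $s_i\in V_i^\varepsilon$, and $v=0$ if and only if $s_i\in U_i^\delta$. The vector $s_i$ cannot lie in both $U_i^0\cup U_i^1$ and $V_i^0\cup V_i^1$. Therefore, $f_i$ has one of the two forms
$$
(\delta,\varepsilon)\mapsto(g(\varepsilon),1),\qquad(\delta,\varepsilon)\mapsto(1,g(\delta)).
$$
Two of the three maps have the same form. They are cyclically consecutive, and their composition is constant.
\end{proof}

\begin{theorem}\label{th:main}
Let $\FF$ be a field with $|\FF|>2$, and let $n\ge6$. Then $\FF^n$ has a full-rank aperiodic projective tiling with tiles of sizes $|\FF|^{\lfloor n/2\rfloor}$ and $|\FF|^{\lceil n/2\rceil}$.
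\end{theorem}

\begin{proof}
Write $\lfloor n/2\rfloor=k_1+k_2+k_3$ with all $k_i\ge1$, and fix $\gamma\in\FF\setminus\{0,1\}$. In $S_i=\FF^{k_i}\times\FF^{k_i}$, the subspaces
$$
U_i^0=\{(x,0)\},\quad U_i^1=\{(x,x)\},\quad V_i^0=\{(x,\gamma x)\},\quad V_i^1=\{(0,x)\}
$$
are pairwise complementary. Lemma~\ref{l:cycle} gives a projective tiling $(U,V)$ of $S=S_1\times S_2\times S_3$. The parameters $x$ of the three blocks can be chosen freely, so $|U|=|V|=|\FF|^{\lfloor n/2\rfloor}$. We prove (i) and (ii) for $U$; the proofs for $V$ are the same.

(i) \emph{$U$ is full-rank.} It contains $(x,y,0)$ for all $x\in U_1^0\setminus\{0\}$ and $y\in U_2^1$. So its span includes $U_1^0$ and $U_2^1$, and by cyclic symmetry all $U_i^\delta$.

(ii) \emph{$U$ is aperiodic.} The $i$th block of a period is a period of the projection of $U$ to $S_i$, which is $U_i^0\cup U_i^1$. This union is aperiodic, since it contains no sum of nonzero vectors from $U_i^0$ and $U_i^1$.

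This settles even $n$. For odd $n$, define $\tilde V$ in the same way as $V$, but with $V_2^0$ replaced by $V_2^1$. By Lemma~\ref{l:cycle}, $(U,\tilde V)$ is also a tiling. Take a nonzero linear functional $\lambda$ on $S_3$ vanishing on $V_3^1$. Put $\psi(u)=\lambda(u_3)$ if $u_1=0$, and $\psi(u)=0$ otherwise. The sets
$$
U'=\{(u,\psi(u)):\ u\in U\},\qquad V'=(V\times\{0\})\cup(\tilde V\times(\FF\setminus\{0\}))
$$
are projective subsets of $S\times\FF$ of the required sizes.

(iii) \emph{$(U',V')$ is a tiling.} Let $s=u+v=\tilde u+\tilde v$ be the representations of $s\in S$ in $U+V$ and $U+\tilde V$. We claim that $\psi(u)=\psi(\tilde u)$. If $v\in\tilde V$ or $\tilde v\in V$, then $u=\tilde u$. Otherwise, $v_1=\tilde v_1=0$ and $v_2,\tilde v_2\ne0$. Then $u_1=\tilde u_1$ and $v_3,\tilde v_3\in V_3^1$, so $\lambda(u_3)=\lambda(s_3)=\lambda(\tilde u_3)$, which proves the claim. Hence $(s,t)$ has exactly one representation: it uses $v$ if $t=\psi(u)$, and $\tilde v$ otherwise.

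(iv) \emph{$U'$ and $V'$ are full-rank.} By (i), it suffices to find $(0,1)\in S\times\FF$ in both spans. It belongs to $V'$. Take $x\in U_3^0$ with $\lambda(x)\ne0$ and a nonzero $y\in U_1^1$. Then $U'$ contains $(y,0,x,0)$, $(\gamma y,0,x,0)$, and $(0,0,x,\lambda(x))$, whose span contains $(0,1)$.

(v) \emph{$U'$ and $V'$ are aperiodic.} As in (ii), a period has the form $(0,t)$. We get $t=0$ for $U'$ because it is the graph of a function, and for $V'$ because $V\ne\tilde V$.
\end{proof}

A standard lifting now answers the question on tile sizes in~\cite[Problem~1]{Krotov} (without aperiodicity), except for tiles of size $q^2$.

\begin{corollary}
Let $q\ge3$ and $3\le a\le b$. A full-rank projective tiling of $\FF_q^{a+b}$ with $|U|=q^a$ and $|V|=q^b$ exists if and only if $a+b\le\frac{q^a-1}{q-1}$.
\end{corollary}

\begin{proof}
The condition is necessary because $|\UU|=\frac{q^a-1}{q-1}$. For sufficiency, start with $b=a$, using Theorem~\ref{th:main}. While $|\UU|$ exceeds the dimension, some point $\langle u_0\rangle$ of $\UU$ lies in the span of the others. Put $\psi(\alpha u_0)=\alpha$, and $\psi=0$ on the rest of $U$. The graph of $\psi$ and $V\times\FF_q$ form a full-rank projective tiling of the next dimension.
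\end{proof}

\section{Factorizations of $\PG(3,q)$}\label{s:four}

\begin{theorem}\label{th:four}
For every prime power $q$ and every $n\le4$, the space $\FF_q^n$ has no full-rank projective tiling.
\end{theorem}

By \eqref{e:size}, only $n=4$ needs a proof. Throughout this section, we suppose that $(U,V)$ is such a tiling of $S=\FF_q^4$. Then $\UU$ and $\VV$ are spanning sets of $q+1$ points each in $\PG(3,q)$. We use the same letter for a nonzero vector and its point, and write $xy$ for the line through $x$ and $y$. All statements also hold with $\UU$ and $\VV$ interchanged.

A \emph{secant} of $\VV$ is a line $\ell$ whose \emph{size} $|\ell|:=|\ell\cap\VV|$ is at least $2$. It is \emph{long} if $|\ell|\ge3$. Two distinct secants of $\VV$ are \emph{adjacent} if they share a point of $\VV$. By \eqref{e:diff}, no secant of $\UU$ meets a secant of $\VV$. Since a line lies in $q+1$ planes, we obtain:
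\begin{quote}
\emph{every plane through a secant of $\VV$ contains exactly one point of $\UU$, and this point lies on no secant of $\VV$.}
\end{quote}

\subsection{Long secants and alternating forms}

The next two lemmas adapt known arguments on nuclei of $(q+1)$-sets in a plane. The first is the bound of Blokhuis and Wilbrink~\cite{BlW}, and the second is a version of the lemma of Segre and Korchm\'aros~\cite{SK}.

\begin{lemma}\label{l:long}
Every point $v$ of $\VV$ lies on a long secant.
\end{lemma}

\begin{proof}
Otherwise, $v$ lies on $q$ secants. Consider the form $A(\xi)=\sum_{u\in\UU}\xi(u)^{q-1}$ on the $3$-dimensional space of functionals $\xi$ with $\xi(v)=0$. For $\xi\ne0$, its value is $1-|\UU\cap\ker\xi|$ modulo $p$. So $A$ vanishes at all $q+1$ points of each of $q$ lines of the dual plane. As its degree is $q-1$, it is zero. Hence every plane through $v$ meets $\UU$.

Consequently, if a line through $v$ misses $\UU$, then every plane through that line has exactly one point of $\UU$. So, in a plane through $v$ and two points of $\UU$, all $q+1$ lines through $v$ meet $\UU$. Then $\UU$ lies in this plane, a contradiction.
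\end{proof}

\begin{lemma}\label{l:form}
There is a function $c:V\times V\to\FF_q$, nonzero exactly on linearly independent pairs, with the following properties.
\begin{itemize}
\item[\rm(a)] On every plane $\pi$ spanned by points of $\VV$, it agrees with an alternating bilinear form whose radical is the point of $\UU$ in $\pi$. If $x,y,z\in V$ span $\pi$, this point is
$$[x,y,z]:=c(y,z)x+c(z,x)y+c(x,y)z .$$
\item[\rm(b)] For distinct $x,y\in\VV$, the map $w\mapsto(c(x,w):c(y,w))$ is a bijection $\VV\to\PG(1,q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix representatives of the points of $\UU$ and put $R(\xi)=\prod_{u\in\UU}\xi(u)$. For independent $x,y\in V$, choose functionals $\xi,\eta$ with $\det(x,y,s,t)=\xi(s)\eta(t)-\xi(t)\eta(s)$. Each plane through $xy$ has exactly one point of $\UU$, so
$$R(X\xi+Y\eta)=c(x,y)(XY^q-X^qY)$$
for a nonzero constant $c(x,y)$. A linear substitution over $\FF_q$ multiplies $XY^q-X^qY$ by its determinant. Hence $c(x,y)$ does not depend on $\xi,\eta$, is antisymmetric, and is homogeneous of degree $1$ in each argument. Put $c=0$ on dependent pairs.

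(a) Complete $x,y,z$ to a basis $x,y,z,t$ of determinant $1$, with dual basis $x^*,y^*,z^*,t^*$. Let $u$ be the point of $\UU$ in $\pi$, and put $\rho=\prod_{u'\ne u}t^*(u')\ne0$. The coefficient of $XY^q$ in $R(Xz^*+Yt^*)$ is $c(x,y)=\rho z^*(u)$. Permuting $x,y,z$ cyclically, we get $[x,y,z]=\rho u$.

Let $\omega$ be an alternating form on $\pi$ with radical $u$. This radical is spanned by $\omega(y,z)x+\omega(z,x)y+\omega(x,y)z$. So the ratio $c/\omega$ is the same on the three pairs of vertices of any triangle in $\VV\cap\pi$. Any two pairs are connected by a chain of triangles, and hence the ratio is constant.

(b) By (a), $[x,y,w]=0$ for dependent triples, so $[x,y,w]$ always lies in $U$. If $w,w'$ have the same image, rescale $w'$ so that $c(x,w)=c(x,w')$ and $c(y,w)=c(y,w')$. Then $[x,y,w]-[x,y,w']=c(x,y)(w-w')$, and \eqref{e:diff} gives $w=w'$.
\end{proof}

We denote by $d$ the corresponding function on $U\times U$.

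Let $\ell$ be a secant of $\VV$. By (a), $c$ extends to a bilinear form on $\ell$, and $c(w,\cdot)$ extends to a linear functional on $\ell$ for each $w\in V$. Define the vector $\varphi(w)=\varphi_\ell(w)\in\ell$ by
$$c(\varphi(w),v)=c(w,v)\quad\text{for all }v\in\ell .$$
By (b), $\varphi$ induces a bijection from $\VV$ onto the points of $\ell$, identical on $\VV\cap\ell$. For distinct $v,v'\in\VV\cap\ell$, we have
\begin{equation}\label{e:phi}
[v,v',w]=c(v,v')(w-\varphi(w)).
\end{equation}

Now let $x,y\in\VV$ span a secant $m$ skew to $\ell$. The linear map $\tau_{xy}:v\mapsto[v,x,y]$ is injective on $\ell$. It sends $v\in\VV\cap\ell$ to the point of $\UU$ in $\langle v,m\rangle$. So its image, denoted by $\ell^m$, is a secant of $\UU$ with $|\ell^m|\ge|\ell|$.

Moreover, $c$ agrees on $V\cap(\ell\cup m)$ with a unique alternating form $\omega$ on $S$, which we call the \emph{form of the pair} $\ell,m$. It is degenerate exactly when
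$$\Pf(v,v',x,y):=c(v,v')c(x,y)-c(v,x)c(v',y)+c(v,y)c(v',x)$$
vanishes. The same expression is zero for four vectors of a $2$-dimensional space, and therefore
\begin{equation}\label{e:pf}
\Pf(v,v',x,y)=c(v,v')\big(c(x,y)-c(\varphi(x),\varphi(y))\big).
\end{equation}
Formula \eqref{e:pf} holds for all $x,y\in V$. Recall that, for a nondegenerate form, the radical of its restriction to a plane $\pi$ is the pole $\pi^\perp\in\pi$.

Let $k\ge3$ be the largest size of a secant of $\UU$ or $\VV$. Secants of size $k$ are called \emph{maximal}.

\begin{lemma}\label{l:skew}
Let $\ell,m$ be skew secants of $\VV$, with form $\omega$.
\begin{itemize}
\item[\rm(a)] If $\ell$ is maximal, then $\omega$ is nondegenerate.
\item[\rm(b)] If $\omega$ is nondegenerate, then $\ell^m=m^\perp$ and $|\ell^m|=|\ell|$.
\item[\rm(c)] Let $\ell$ be maximal, and let $x,y,y'\in\VV$ give secants $xy$, $xy'$ skew to $\ell$ with $\ell^{xy}=\ell^{xy'}$. Then the projectivity $\tau_{xy}^{-1}\tau_{xy'}$ of $\ell$ preserves $\VV\cap\ell$ and fixes the point $\varphi(x)$.
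\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\omega$ is degenerate, its radical is a line $L$. It meets each of the planes $\langle v,m\rangle$, $v\in\VV\cap\ell$, and $\langle\ell,x\rangle$, $x\in\VV\cap m$, in the radical of that plane, which is a point of $\UU$. These points are distinct because any two of the planes meet in a secant of $\VV$. So $|L|\ge|\ell|+|m|>k$, a contradiction.

(b) Clearly, $\ell^m=m^\perp$ and $m^\ell=\ell^\perp$; these are skew secants of $\UU$. For $v\in\VV\cap\ell$, the plane $v^\perp$ is spanned by $\ell^\perp$ and the point $\langle v,m\rangle^\perp\in\UU\cap m^\perp$, and it contains $v$. Hence $(m^\perp)^{\ell^\perp}=\ell$, which gives $|\ell|\ge|m^\perp|$.

(c) Both maps send $\VV\cap\ell$ onto the $k$ points of $\UU$ on $\ell^{xy}$. Since $c(\varphi(x),x)=0$, both send $\varphi(x)$ to the common point of $\ell^{xy}$ and $\langle x,\varphi(x)\rangle$.
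\end{proof}

\subsection{Adjacent long secants exist}

\begin{lemma}\label{l:adj}
Some maximal secant of $\UU$ or $\VV$ is adjacent to a long secant.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $\VV$ has a maximal secant $\ell$. Let $m$ be any other long secant of $\VV$; one exists by Lemma~\ref{l:long}. The sets $K=\VV\cap\ell$ and $M=\VV\cap m$ are disjoint.

(*) \emph{Let $w\in\VV\setminus(K\cup M)$ be such that $\ell,m,w$ span $S$. Then all secants $wx$, $x\in M$, and at least two secants $wv$, $v\in K$, are skew to $\ell$ and $m$, respectively. The corresponding lines $\ell^{wx}$ and $m^{wv}$ all equal one maximal secant $L$.}

Indeed, at most one $x\in M$ lies in $\langle\ell,w\rangle$, and at most one $v\in K$ lies in $\langle m,w\rangle$. For all other $x$ and $v$, the maximal secant $\ell^{wx}$ and the long secant $m^{wv}$ share the point $[v,x,w]$ of $\UU$. So they all equal one line $L$. Suppose that some $x_0\in M$ lies in $\langle\ell,w\rangle$. Then the point of $\UU$ in this plane lies on $m^{wv}=L=\ell^{wx}$, so it equals $[v',x,w]$ for some $v'\in K$. It thus belongs to $\langle\ell,w\rangle\cap\langle v',x,w\rangle=v'w$, a secant of $\VV$. This is impossible, and (*) is proved.

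\emph{Case 1: all long secants of $\VV$ are maximal, and there are at least three of them.} They partition $\VV$, so $k$ divides $q+1$. A point $w$ as in (*) exists; take $v\in K$ with $wv$ skew to $m$. The $k$ points $\tau_{wx}(v)$, $x\in M$, are distinct. By Lemma~\ref{l:skew}(c), the group of projectivities of $\ell$ that preserve $K$ and fix $\varphi(w)$ is transitive on $K$. Its order divides $q(q-1)$, and hence so does $k$. Thus $k\le2$, a contradiction.

\emph{Case 2: $m$ can be chosen so that $|m|<k$ or $\VV=K\cup M$.} For distinct $x,w\in\VV$, put
$$\mu(x,w)=c(x,w)/c(\varphi(x),\varphi(w)).$$
This equals $1$ if $w\in K$. By \eqref{e:pf} and Lemma~\ref{l:skew}(a), it differs from $1$ if $xw$ is skew to $\ell$. Since $\varphi$ is linear on $m$, $\mu$ takes a constant value $\mu_0$ on pairs from $M$.

Let $w$ be as in (*), so that $|m|<k$, and take distinct $x,x'\in M$. For at least two $v\in K$, we have $|m^{wv}|=k>|m|$. By Lemma~\ref{l:skew}(b), $\Pf(x,x',v,w)=0$ for these $v$. This means that
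$$c(x',w)\varphi(x)+c(w,x)\varphi(x')+c(x,x')\varphi(w)=0 .$$
Three pairwise independent vectors of $\ell$ satisfy only one linear relation, up to a factor. Comparing coefficients gives $\mu(x,w)=\mu_0$.

If $\ell$ and $m$ were coplanar, Lemma~\ref{l:form}(a) and \eqref{e:pf} would give $\mu_0=1$, while a point $w$ outside their plane would give $\mu_0=\mu(x,w)\ne1$. So they are skew, $\mu_0\ne1$, and $\mu(x,w)=\mu_0$ for all $x\in M$ and $w\in\VV\setminus(K\cup\{x\})$.

Fix $v\in K$ and $x\in M$. On $\ell$, use the coordinate $t(z)=c(\varphi(x),z)/c(v,z)$. By Lemma~\ref{l:form}(b), both $w\mapsto t(\varphi(w))$ and $w\mapsto c(x,w)/c(v,w)$ are bijections $\VV\setminus\{v\}\to\FF_q$. They agree on $K\setminus\{v\}$ and differ by the factor $\mu_0$ outside $K$. Hence the projectivity $g_{v,x}:t\mapsto\mu_0t$ preserves $\ell\setminus K$, and so it preserves $K$. Its fixed points are $v$ and $\varphi(x)$.

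For $v'\in K\setminus\{v\}$, the map $g_{v,x}^{-1}g_{v',x}$ is a nontrivial translation of the affine line $\ell\setminus\{\varphi(x)\}$, which includes $K$. So $p$ divides $k$. For $x'\in M\setminus\{x\}$, the map $g_{v,x}^{-1}g_{v,x'}$ is a nontrivial translation of $\ell\setminus\{v\}$. So $p$ divides $k-1$, a contradiction.
\end{proof}

\subsection{Subplanes}

Put $r=k-1\ge2$. A \emph{subplane} of $\VV$ is a coplanar subset of $\VV$ that, with the lines joining its points, forms a projective plane of order $r$. Its lines are maximal secants, so they carry no further points of $\VV$.

\begin{lemma}\label{l:sub}
A maximal secant $\ell$ of $\VV$ and an adjacent long secant $m$ are lines of a subplane. Moreover, let $\Pi$ be a subplane of $\VV$ in a plane $\pi$, let $u$ be the point of $\UU$ in $\pi$, and let $w\in\VV\setminus\pi$. For a line $\lambda$ of $\Pi$, denote by $[\lambda,w]$ the point of $\UU$ in $\langle\lambda,w\rangle$. Then
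\begin{itemize}
\item[\rm(a)] $c(w,\cdot)$ agrees on $\Pi$ with a linear functional;
\item[\rm(b)] the points $[\lambda,w]$ form a subplane $\Pi_w$ of $\UU$, whose plane contains $w$ but not $u$, and $(\Pi_w)_u=\Pi$;
\item[\rm(c)] if a long secant joins $u$ to a point of $\Pi_w$, then a long secant joins $w$ to a point of $\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi=\langle\ell,m\rangle$ and $w\in\VV\setminus\pi$. Take a basis in $V$ consisting of $w$, the point $\ell\cap m$, and one more point on each of $\ell$, $m$. Let $\omega$ be the alternating form that agrees with $c$ on this basis. It is nondegenerate by Lemma~\ref{l:skew}(a). Define
$$\Pi=\{x\in\VV\cap\pi:\ c(w,x)=\omega(w,x)\}.$$
Then $c=\omega$ on $\Pi\cup\{w\}$. With any two points, $\Pi$ contains all points of $\VV$ on their line; in particular, it contains those on $\ell$ and $m$. We have $u=\pi^\perp$, and $u_\lambda:=[\lambda,w]=\langle\lambda,w\rangle^\perp$ for each line $\lambda$ joining two points of $\Pi$.

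For $x\in\Pi\cup\{w\}$, the plane $x^\perp$ is spanned by some of the points $u,u_\lambda$, and it contains $x$. By Lemma~\ref{l:form}(a), $d=\kappa_x\omega$ on $U\cap x^\perp$ for a constant $\kappa_x\ne0$. For $x\in\Pi$, the line $x^\perp\cap w^\perp$ contains two of the points $u_\lambda$, so $\kappa_x=\kappa_w$. Consequently, $d=\kappa_w\omega$ on every triple $u,u_\lambda,u_{\lambda'}$ with $\lambda\ne\lambda'$. The point of $\VV$ in the plane of this triple is therefore the pole of that plane, namely $\lambda\cap\lambda'$.

So any two lines of $\Pi$ meet in $\Pi$. As $\ell$ and $m$ are long, $\Pi$ contains a quadrangle, and it is a projective plane of order $|\ell|-1=r$. A projective plane is generated by the points on any two of its lines. Hence $\Pi$ does not depend on $w$, and every subplane arises in this way.

Now (a) holds by construction. The set $\Pi_w\subset w^\perp$ is the dual of $\Pi$ under the polarity, and (b) follows from the above. For (c), take $x\in\Pi\setminus\lambda$. By Lemma~\ref{l:skew}(b), the secant $uu_\lambda=\lambda^\perp=(xw)^\lambda$ has the same size as $xw$.
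\end{proof}

\begin{lemma}\label{l:full}
If $\Pi$ is a subplane of $\VV$ in a plane $\pi$, then $\VV\cap\pi=\Pi$.
\end{lemma}

\begin{proof}
We first find a long secant $m\not\subset\pi$ through a point of $\Pi$. Let $u$ be the point of $\UU$ in $\pi$. By Lemma~\ref{l:sub}(b), $\Pi=\Pi'_u$ for a subplane $\Pi'$ of $\UU$ whose plane misses $u$. Take a long secant $L$ through $u$, and a point $u'\in\UU\cap L$, $u'\ne u$, outside the plane of $\Pi'$. The plane of $\Pi'_{u'}$ contains $u'$, so it differs from $\pi$. Hence at most $r+1$ lines $\lambda$ of $\Pi'$ satisfy $[\lambda,u']\in\pi$. Also, at most $r+1$ lines of $\Pi'$ meet $L$. Since $r^2+r+1>2(r+1)$, some line $\lambda$ does neither. Then $m=L^\lambda$ is long and contains $[\lambda,u]\in\Pi$ and $[\lambda,u']\notin\pi$.

By Lemma~\ref{l:sub}, $m$ and a line $\ell$ of $\Pi$ are lines of a subplane $\Pi_1$, whose plane meets $\pi$ in $\ell$. Suppose that $w\in(\VV\cap\pi)\setminus\Pi$, and take $x\in\Pi\setminus\ell$. The line $xw$ meets $\ell$ outside $\Pi$, so it is skew to all other lines of $\Pi_1$. Therefore, the map $y\mapsto[y,x,w]$ sends the $r^2$ points of $\Pi_1\setminus\ell$ to distinct points of $\UU$. By Lemma~\ref{l:sub}(a), this map extends linearly to the plane of $\Pi_1$. It sends $\ell$ into $\langle u\rangle$, so its rank is at most $2$. We obtain $r^2>k$ collinear points of $\UU$, a contradiction.
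\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:four}]
By Lemmas~\ref{l:adj} and~\ref{l:sub}, we may assume that $\VV$ has a subplane $\Pi$, in a plane $\pi$. Like every subplane of $\PG(2,q)$, in suitable coordinates it is $\PG(2,r)$ over a subfield; so $q=r^h$. Let $u$ be the point of $\UU$ in $\pi$.

By Lemma~\ref{l:sub}, being equal or joined by a maximal secant is an equivalence relation on $\VV$. Let $G$ be the class that includes $\Pi$. By the same lemma, every long secant through a point of $G$ is maximal, and $G$ with these secants satisfies the Veblen--Young axioms of a projective space of order $r$.

(i) \emph{$|G|<q/2$.} We have $|G|=1+r+\dots+r^t\le q+1$ with $t\ge2$. Hence $t<h$ and $|G|\le(q-1)/(r-1)$, which suffices for $r\ge3$. In particular, $G\ne\VV$, and by Lemma~\ref{l:long} at least three points of $\VV$ lie outside $G$. For $r=2$, this gives $2^{t+1}-1\le q-2$, and again $|G|<q/2$.

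Fix a line $\ell$ of $\Pi$ and put $K=\VV\cap\ell=\PG(1,r)$. A nonidentity projectivity of $\ell$ that preserves $K$ is defined over $\FF_r$, so its fixed points are defined over $\FF_{r^2}$. Since $\varphi=\varphi_\ell$ is injective and $|\Pi|>r^2+1$, there is $x\in\Pi\setminus K$ such that no such projectivity fixes $\varphi(x)$. By Lemma~\ref{l:full}, every $w\in\VV\setminus G$ lies outside $\pi$. So $L_w=\ell^{xw}$ is defined, and it is a line of $\Pi_w$.

(ii) \emph{The sets $\UU\cap L_w$, $w\in\VV\setminus G$, are pairwise disjoint.} Suppose that $L_w$ and $L_{w'}$, $w\ne w'$, share a point $u^*\in\UU$. Then $u^*\in\Pi_w$, so $u^*\ne u$, and $u^*$ is not on the line $xu$. By \eqref{e:phi}, $xu=\langle x,\varphi(x)\rangle$. This line meets $L_w$ in $\tau_{xw}(\varphi(x))$, and similarly it meets $L_{w'}$. So both secants lie in the plane $\langle x,u,u^*\rangle$.

If $L_w\ne L_{w'}$, they are lines of a subplane of $\UU$, which contains $u$ by Lemma~\ref{l:full}. Then $uu^*$ is long, and Lemma~\ref{l:sub}(c) gives $w\in G$, a contradiction.

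If $L_w=L_{w'}$, then $\tau_{xw}$ and $\tau_{xw'}$ induce the same projectivity, by Lemma~\ref{l:skew}(c) and the choice of $x$. So, for each $v\in K$, the planes $\langle v,x,w\rangle$ and $\langle v,x,w'\rangle$ share the secant $vx$ and a point of $\UU$, and hence coincide. It follows that $w'\in xw$. Then $xw$ is long, and again $w\in G$.

By (i) and (ii), $q+1=|\UU|\ge k\,|\VV\setminus G|>3(q/2+1)$, which is absurd.
\end{proof}

\section{Perfect codes and dimension five}\label{s:codes}

Let $(U,V)$ be a full-rank projective tiling of $\FF_q^n$. Let the columns of a matrix $H$ represent $N$ distinct points of $\UU$ that span the space, and put
\begin{equation}\label{e:C}
C=\{z\in\FF_q^N:\ Hz\in V\}.
\end{equation}
This code is projective and full-rank. By \eqref{e:diff}, its minimum Hamming distance is at least $3$. If $N=|\UU|$, then $C$ is $1$-perfect; if also $V$ is aperiodic, then its kernel (the largest subspace of periods) has dimension $N-n$ \cite[Proposition~1]{Krotov}. So Theorem~\ref{th:main} gives the following.

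\begin{corollary}
For $q\ge3$, $m\ge3$, and $N=\frac{q^m-1}{q-1}$, there are full-rank $1$-perfect codes in $\FF_q^N$, closed under multiplication by scalars, with kernels of dimensions $N-2m$ and $N-2m-1$.
\end{corollary}

In the other direction, codes give an obstruction in dimension $5$. An $(N,M,3)_q$ code has length $N$, size $M$, and minimum distance $3$. Two codes are \emph{equivalent} if they differ by a permutation of the coordinates and permutations of the alphabet in each coordinate.

\begin{proposition}\label{p:five}
Suppose that $\FF_q^5$ has a full-rank projective tiling. Then $q\ge5$. Moreover, for each $N$ with $6\le N\le q+1$ and $2N>q+3$, there is a projective $(N,q^{N-2},3)_q$ code that is not equivalent to a linear code.
\end{proposition}

\begin{proof}
By \eqref{e:size}, we may assume that $|U|=q^2$. Then $|\UU|=q+1\ge5$. Take $N=5$ if $q=4$, and $N$ as in the statement otherwise. The code \eqref{e:C} has $q^{N-2}$ words and is full-rank, so it is not linear.

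Suppose that it is equivalent to a linear code. For $q=4$ this is necessarily so, as the $(5,4^3,3)_4$ code is unique up to equivalence~\cite{Alderson}. Then
$$C=\Big\{z:\ \sum_i\pi_i(z_i)h_i=0\Big\}$$
for pairwise independent $h_i\in\FF_q^2$ and permutations $\pi_i$ of $\FF_q$. Since $0\in C$, we may assume that $\pi_i(0)=0$. We will show that all $\pi_i$ are additive. Then $C$ is additive and projective, hence linear, which is a contradiction. For $q=4$, every permutation fixing $0$ is additive, so let $N\ge6$.

Every $a$ with $Ha=0$ is a period of $C$. Put $g_i(x)=\pi_i(x+a_i)-\pi_i(a_i)$. Then $\sum_ig_i(z_i)h_i=0$ for all $z\in C$. If $z$ has weight $3$, it follows that $g_i(z_i)/\pi_i(z_i)$ is the same for the three indices $i$ in its support.

Fix $i\ne j$ and $x\ne0$. The weight-$3$ codewords with $z_i=x$ and $z_j\ne0$ give $N-2$ distinct values of $z_j$. Since $2(N-2)>q-1$, any two values of $x$ share a value of $z_j$. Hence $g_i(x)/\pi_i(x)$ is a constant $\beta$, that is,
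$$\pi_i(x+a_i)=\beta\pi_i(x)+\pi_i(a_i)\quad\text{for all }x .$$
Iterating $p$ times gives $\beta^p=1$, so $\beta=1$.

As $N>5$, there is an $i$ for which $a_i$ takes all values in $\FF_q$. For this $i$, the permutation $\pi_i$ is additive. For $j\ne i$, take a weight-$3$ codeword $z$ with $z_iz_j\ne0$. All multiples $tz$ lie in $C$, so $\pi_j(tz_j)=\kappa\,\pi_i(tz_i)$ with $\kappa$ independent of $t$. Thus $\pi_j$ is additive too.
\end{proof}

\begin{theorem}\label{th:five}
For $q\in\{3,4,5,7,8\}$, a full-rank projective tiling of $\FF_q^n$ exists if and only if $n\ge6$. The same holds for full-rank aperiodic projective tilings.
\end{theorem}

\begin{proof}
By Theorems~\ref{th:main} and~\ref{th:four}, it remains to exclude $n=5$. Proposition~\ref{p:five} does this for $q\le4$. For the other $q$, we apply it with $N=6$ and use the computer-aided classification in~\cite{KKO}.

For $q=5,7$, every $(6,q^4,3)_q$ code is equivalent to a linear one. For $q=8$, there are $14$ equivalence classes of such codes, and exactly one of them has an automorphism group of order divisible by $7$ \cite[Table~I]{KKO}. Multiplication by a primitive element is an automorphism of order $7$ of any projective code. So all projective $(6,8^4,3)_8$ codes, including the linear ones, lie in that class.
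\end{proof}

\begin{problem}
Does $\FF_q^5$ have a full-rank projective tiling for some $q\ge9$?
\end{problem}

By Proposition~\ref{p:five} with $N=q+1$, such a tiling would give a $1$-perfect code of length $q+1$ that is not equivalent to a linear code. For prime $q$, no such code is known to us; see also~\cite[Remark~1]{Krotov}.

\end{document}
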